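\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bZ}{\bar Z}
\newcommand{\bit}[1]{^{\langle #1\rangle}}
\renewcommand{\epsilon}{\varepsilon}

\title{\Large\bf A short proof of polarization for $q$-ary channels, $q=2^r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
We give a short proof of the theorem of Park and Barg that the virtual channels
generated by Ar{\i}kan's kernel with addition modulo $q=2^r$ converge to one of
$r+1$ extremal configurations. The proof rests on one elementary inequality: a
polarization step that changes the symmetric capacity by $\Delta$ changes each
Bhattacharyya parameter by at most $2\sqrt\Delta$. It follows that these
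parameters converge on every trajectory on which the capacity does. We also give
short derivations of the limiting capacities and of the bound $2^{-N^\alpha}$,
$\alpha<1/2$, on the error probability of decoding at block length $N$.
\end{abstract}

\section{Introduction}
Channel polarization, introduced by Ar{\i}kan \cite{ari09}, turns $N=2^n$ uses
of a binary-input channel into $N$ virtual channels, almost all of which are
nearly noiseless or nearly useless. The transformation is built by iterating the
kernel $H_2=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$.
{\c S}a{\c s}o{\u g}lu, Telatar, and Ar{\i}kan \cite{sas09} showed that $H_2$
with addition modulo $q$ has the same effect if $q$ is prime, and that this can
fail if $q$ is composite.

The case $q=2^r$ was settled by Park and Barg \cite{par11}. They proved that in
the limit a virtual channel loses the first $k$ bits of its input symbol and
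delivers the other $r-k$ bits without error, for some $k\in\{0,\dots,r\}$. The
difficult part is the almost sure convergence of the Bhattacharyya parameters
$Z_v$, which individually need not form supermartingales. In \cite{par11} it is
obtained from a stopping-time analysis of maxima of these parameters, followed by
an induction on the weight of $v$.

In this paper we deduce the convergence directly from that of the capacity. Side
information worth $\Delta$ bits can change $Z_v$ by at most $2\sqrt\Delta$, and
each of the two polarization steps amounts to giving or withholding such
information. Since the increments of the capacity tend to zero, both steps
eventually leave $Z_v$ almost unchanged. One of the steps squares $Z_v$, so this
parameter is close to $0$ or $1$, and since it moves slowly, it cannot pass from
one end to the other. The complete proof is in Sect.~\ref{sect:proof}. The only
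results it quotes are the chain rule and the convergence theorem for bounded
martingales.

Several other proofs are known. Sahebi and Pradhan \cite{sah11} treat all finite
Abelian groups by introducing a supermartingale for every subgroup and comparing
it with the Bhattacharyya parameters; Nasser and Renes \cite{nas17} follow a
similar route for classical-quantum channels. Nasser and Telatar \cite{nas13}
extend the result to quasigroups, and Guo et al.~\cite{guo15} give a proof for
groups based on a formula for the one-step change of capacity. The shortest
earlier proof that we know is due to Nasser \cite{nas18}. It also starts from the
vanishing increments of the capacity. It then represents channels by measures on
the probability simplex, invokes compactness of the space of these measures and
continuity of the capacity and of the channel transform (established in separate
papers), and classifies the measures with zero increment. Our
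Lemma~\ref{lemma:side} takes the place of the topology and of the classification.

The closest precursor of our inequality is in the work of Mori and Tanaka
\cite[Sect.~III]{mor10}. Using the cutoff rate, they show that a vanishing gain
in capacity eventually keeps averaged Bhattacharyya parameters out of every
interval $(\delta,1-\delta)$, and they point out that this is weaker than
convergence. What we add is an estimate that applies to both steps at once and
therefore also excludes jumps. The other ingredients are known: the use of
martingale increments comes from \cite{ari09}, the squaring identity from
\cite{sas09}, the use of the triangle inequality from \cite{sas09,par11}, and the
bound on the Hellinger distance by the divergence is classical.

In the next section we state the theorem and its consequences for capacity and
coding, and prove them. We close with an example in which all the quantities can
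be computed.

\section{Polarization for $q$-ary channels}
Let $W:\cX\to\cY$ be a discrete memoryless channel (DMC), where $\cX=\ZZ_q$,
$q=2^r$, and $\cY$ is finite. Its symmetric capacity $I(W)$ is the mutual
information between a uniform input and the output. The symbol $\log$ denotes the
base $2$ logarithm, and information is measured in bits. One step of polarization
produces the channels
\begin{align*}
W^+(y_1,y_2,u_1|u_2)&=\frac1q W(y_1|u_1+u_2)W(y_2|u_2),\\
W^-(y_1,y_2|u_1)&=\sum_{u_2\in\cX}W^+(y_1,y_2,u_1|u_2),
\end{align*}
with addition modulo $q$. After $n$ steps there are $N=2^n$ channels
$W_N^{(1)},\dots,W_N^{(N)}$. As in \cite{ari09,par11}, $W_N^{(j)}$ is the channel
from $u_j$ to $(y_1^N,u_1^{j-1})$ when $u_1^N$ is uniform and $u_1^NG_N$ is sent
over $N$ copies of $W$. Here $G_N$ is $H_2^{\otimes n}$ with its rows in
bit-reversed order.

\subsection{Notation}
We write a symbol as a string of $r$ bits, the most significant bit first. The
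subgroups of $\cX$ are
$$
\Gamma_k=2^{r-k}\ZZ_q,\qquad k=0,1,\dots,r,
$$
and two symbols lie in the same coset of $\Gamma_k$ exactly when their last $r-k$
bits agree. For $1\le i\le r$, the set $\cX_i=\Gamma_i\setminus\Gamma_{i-1}$
consists of the $2^{i-1}$ symbols of {\em ordered weight} $i$, i.e., those whose
last nonzero bit is in position $i$.

Put $w(x,y)=W(y|x)/q$. The Bhattacharyya parameters of $W$ and their averages are
\begin{align*}
Z_v(W)&=\sum_{x,y}\sqrt{w(x,y)w(x+v,y)},\qquad v\in\cX,\\
\bZ_i(W)&=\frac1{2^{i-1}}\sum_{v\in\cX_i}Z_v(W),\qquad i=1,\dots,r.
\end{align*}
They lie in $[0,1]$, and $Z_0(W)=1$. (In \cite{par11} the averages are written
$Z_i$.)

Let $B_1,B_2,\dots$ be independent uniform signs, and let $W_0=W$ and
$W_{n+1}=W_n^{B_{n+1}}$. Thus $W_n=W_N^{(j)}$ for a uniformly random index $j$.
We write $I_n=I(W_n)$, $Z_{v,n}=Z_v(W_n)$, and $\bZ_{i,n}=\bZ_i(W_n)$.

\subsection{Channel polarization}
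The following is the main theorem of \cite{par11}.

\begin{theorem}\label{thm:main} {\sl
(a) The sequence $I_n$ converges a.e. to a random variable $I_\infty$, and
$E(I_\infty)=I(W)$.

(b) For each $i=1,\dots,r$ the sequence $\bZ_{i,n}$ converges a.e. to a
$\{0,1\}$-valued random variable $\bZ_{i,\infty}$. With probability one,
\begin{equation}\label{eq:config}
(\bZ_{1,\infty},\dots,\bZ_{r,\infty})
=(\underbrace{1,\dots,1}_{k},\underbrace{0,\dots,0}_{r-k})
\end{equation}
for some $k\in\{0,1,\dots,r\}$.}
\end{theorem}

Let $\Omega_k$ be the event that \eqref{eq:config} holds with a given $k$.
Almost sure convergence implies convergence in probability, so for every
$\epsilon>0$ all but $o(N)$ of the channels $W_N^{(j)}$ have their averages
$\bZ_i$ within $\epsilon$ of one of these $r+1$ configurations.

To express the theorem in terms of capacity, let $\xi_1,\dots,\xi_r$ be the bits
of a uniform input of $W$, and let $Y$ be the output. Denote by $W^{[m]}$ the
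channel from the last $m$ bits to $Y$, and by $W\bit i$ the binary-input channel
from $\xi_i$ to $(Y,\xi_{i+1}^r)$. The bits are independent, so the chain rule
gives
\begin{equation}\label{eq:chain}
I(W^{[r-k]})=\sum_{i=k+1}^r I(W\bit i),\qquad W^{[r]}=W.
\end{equation}

\begin{lemma}\label{lemma:bits} {\sl For $i=1,\dots,r$,}
$$
\log\frac2{1+2^{i-1}\bZ_i(W)}\le I(W\bit i)\le\sqrt{1-\bZ_i(W)^2}.
$$
\end{lemma}

This lemma is proved in the Appendix and is not needed for
Theorem~\ref{thm:main}. Summing the upper bounds gives
$I(W)\le\sum_i\sqrt{1-\bZ_i(W)^2}$, the inequality to which the appendix of
\cite{par11} is devoted.

\begin{theorem}\label{thm:cap} {\sl
On $\Omega_k$, both $I_n$ and $I(W_n^{[r-k]})$ tend to $r-k$. Hence, for
$0<\delta<1$, the fraction of the channels $V=W_N^{(j)}$ for which both $I(V)$
and $I(V^{[r-k]})$ are within $\delta$ of $r-k$ tends to $P(\Omega_k)$, and}
\begin{equation}\label{eq:total}
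\sum_{k=0}^r(r-k)P(\Omega_k)=I(W).
\end{equation}
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lemma:bits}, on $\Omega_k$ the capacity $I(W_n\bit i)$ tends to $0$
for $i\le k$ and to $1$ for $i>k$. The first claim now follows from
\eqref{eq:chain}. The second follows by bounded convergence, and
\eqref{eq:total} is the equality $E(I_\infty)=I(W)$.
\end{IEEEproof}

\subsection{Transmission with polar codes}\label{sect:codes}
We use the scheme of \cite{par11}. A code is specified by numbers
$k(j)\in\{0,\dots,r\}$, $j=1,\dots,N$. The first $k(j)$ bits of $u_j$ are frozen
to values known to the decoder, the remaining bits carry data, and the codeword
is $u_1^NG_N$. The rate is $\frac1N\sum_j(r-k(j))$ bits per channel use. For
$j=1,\dots,N$ in turn, the successive cancellation decoder takes for $\hat u_j$ a
symbol $x$ that maximizes $W_N^{(j)}(y_1^N,\hat u_1^{j-1}|x)$ among those with
the correct frozen bits. We choose the numbers $k(j)$ in Sect.~\ref{sect:error}.

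\subsection{Proof of Theorem \ref{thm:main}}\label{sect:proof}

\subsubsection{Side information}
Let $X\in\cX$ and $Y$ be finite-valued random variables with joint distribution
$p$, and define
$$
Z_v(X|Y)=\sum_{x,y}\sqrt{p(x,y)p(x+v,y)}.
$$
For a uniform input and the corresponding output of $W$ this is $Z_v(W)$. Let
$T_v$ be the operator that adds $v$ to the first argument of a function. It
preserves the Euclidean norm, and $f=\sqrt p$ is a unit vector, so
\begin{equation}\label{eq:inner}
Z_v(X|Y)=\langle f,T_vf\rangle=1-\tfrac12\|f-T_vf\|^2.
\end{equation}

\begin{lemma}\label{lemma:side} {\sl For any finite-valued random variables
$X\in\cX$, $Y$, and $S$, and any $v\in\cX$,}
$$
|Z_v(X|Y,S)-Z_v(X|Y)|\le2\sqrt{I(X;S|Y)}.
$$
\end{lemma}
\begin{IEEEproof}
Discard the values of $Y$ of probability zero, and consider the unit vectors
$$
f=\sqrt{p(x,y,s)},\qquad g=\sqrt{p(x,y)p(s|y)}.
$$
We have $\langle f,T_vf\rangle=Z_v(X|Y,S)$, and summing over $s$ gives
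$\langle g,T_vg\rangle=Z_v(X|Y)$. The difference of these numbers is
$\langle f-g,T_vf\rangle+\langle g,T_v(f-g)\rangle$, which is at most
$2\|f-g\|$ in absolute value. Finally, summing over the support of $f$ (on which
$g>0$) and using $1-t\le\ln(1/t)$, we get
\begin{align*}
\|f-g\|^2&=2\sum f^2\Big(1-\frac gf\Big)\le\sum f^2\ln\frac{f^2}{g^2}\\
&=I(X;S|Y)\ln2\le I(X;S|Y).
\end{align*}
\end{IEEEproof}

\subsubsection{One step of polarization}
\begin{lemma}\label{lemma:step} {\sl For every DMC $W$ there is a number
$\Delta(W)\ge0$ such that, for both signs and all $v\in\cX$,}
\begin{gather}
I(W^\pm)=I(W)\pm\Delta(W),\label{eq:I}\\
|Z_v(W^\pm)-Z_v(W)|\le2\sqrt{\Delta(W)},\label{eq:Z}\\
Z_v(W^+)=Z_v(W)^2.\label{eq:square}
\end{gather}
\end{lemma}
\begin{IEEEproof}
Let $U_1,U_2$ be independent and uniform on $\cX$. Send $X_1=U_1+U_2$ and
$X_2=U_2$ over two copies of $W$, and let $Y=(Y_1,Y_2)$ be the outputs. The pairs
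$(X_1,Y_1)$ and $(X_2,Y_2)$ are independent, each with distribution $w$. Consider
four channels:
$$
\begin{array}{lll}
U_1\to Y:& I(W^-),& Z_v(W^-),\\
U_1\to(Y,U_2):& I(W),& Z_v(W),\\
U_2\to Y:& I(W),& Z_v(W),\\
U_2\to(Y,U_1):& I(W^+),& Z_v(W^+).
\end{array}
$$
Each is listed with its capacity and its parameter $Z_v$. The first and last rows
hold by definition. The second channel is $X_1\to Y_1$ with its input shifted by
a known amount and the independent pair $(X_2,Y_2)$ appended to its output. The
third is $X_2\to Y_2$ with the independent output $Y_1$ appended. These
modifications affect neither $I$ nor $Z_v$.

Put $\Delta(W)=I(U_1;U_2|Y)$. Applied to the first two rows and to the last two,
the chain rule gives \eqref{eq:I} and Lemma~\ref{lemma:side} gives \eqref{eq:Z}.
Adding $v$ to $u_2$ with $u_1$ fixed adds $v$ to both $x_1$ and $x_2$. Hence the
sum that defines $Z_v(W^+)$ is a product of two copies of $Z_v(W)$, which is
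\eqref{eq:square}.
\end{IEEEproof}

\subsubsection{Convergence}
By \eqref{eq:I}, $I_n$ is a martingale with values in $[0,r]$. It therefore
converges a.e. and in $L^1$, which proves part (a).

Fix a trajectory on which $I_n$ converges. Whatever the sign $B_{n+1}$, we have
$\Delta(W_n)=|I_{n+1}-I_n|$, so $\Delta(W_n)\to0$. By \eqref{eq:Z} and
\eqref{eq:square}, for every $v$
$$
Z_{v,n}-Z_{v,n}^2\to0\qquad\text{and}\qquad Z_{v,n+1}-Z_{v,n}\to0.
$$
The first relation says that the distance from $Z_{v,n}$ to the set $\{0,1\}$
tends to zero. By the second, the nearer point of this set is the same for all
large $n$. Thus $Z_{v,n}$ tends to $0$ or to $1$.

Let $\Gamma=\{v:Z_{v,n}\to1\}$; this set contains $0$. For any $f$,
$$
\|f-T_{v+v'}f\|\le\|f-T_vf\|+\|T_v(f-T_{v'}f)\|,
$$
so \eqref{eq:inner} gives
$$
\sqrt{1-Z_{v+v',n}}\le\sqrt{1-Z_{v,n}}+\sqrt{1-Z_{v',n}}.
$$
Hence $\Gamma$ is closed under addition, and so $\Gamma=\Gamma_k$ for some $k$.
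The set $\cX_i$ is contained in $\Gamma_k$ if $i\le k$ and is disjoint from it if
$i>k$. Averaging over $\cX_i$ gives \eqref{eq:config}, and
Theorem~\ref{thm:main} is proved. \hfill\IEEEQED

\vspace*{.05in}
{\em Remark:} Up to the identification of $\Gamma$ with $\Gamma_k$, the proof
applies without change to any finite Abelian group. It shows that a.e. the
function $v\mapsto Z_{v,n}$ converges to the indicator of a subgroup, which
recovers the corresponding result of \cite{sah11}.

\subsection{Rate of polarization and error probability of decoding}
\label{sect:error}
For $k<r$ let $M_k(W)=\max_{v\notin\Gamma_k}Z_v(W)$, and put $M_r(W)=0$. The rate
in the next proposition goes back to Ar{\i}kan and Telatar \cite{ari09a}. The
recursion in its proof is from \cite{sas09,par11}, and the concluding argument is
due to Tal \cite{tal17}.

\begin{proposition}\label{prop:rate} {\sl Let $0<\beta<1/2$. Almost everywhere on
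$\Omega_k$ we have $M_k(W_n)\le2^{-2^{\beta n}}$ for all sufficiently large $n$.}
\end{proposition}
\begin{IEEEproof}
We may assume that $k<r$. By \eqref{eq:square}, $M_k(W^+)=M_k(W)^2$. The joint
distribution of the input and output of $W^-$ is $\sum_xw(u+x,y_1)w(x,y_2)$.
Substitute it in the definition of $Z_v$, expand the product as a sum over pairs
$(x,x+d)$, and use $\sqrt{a+b}\le\sqrt a+\sqrt b$. This gives
$$
Z_v(W^-)\le\sum_{d\in\cX}Z_{v+d}(W)Z_d(W).
$$
If $v\notin\Gamma_k$, then at least one of $d$ and $v+d$ is outside $\Gamma_k$.
Hence $M_k(W^-)\le qM_k(W)$.

On $\Omega_k$ the quantity $L_n=-\log M_k(W_n)\in[0,\infty]$ tends to infinity. A
plus step doubles $L_n$. A minus step decreases it by at most $r$, and so for
large $n$ multiplies it by at least $1-\epsilon$, for any fixed
$\epsilon\in(0,1)$. By the strong law of large numbers for the signs,
$$
\liminf_{n\to\infty}\frac{\log L_n}n\ge\frac{1+\log(1-\epsilon)}2
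\quad\text{a.e. on }\Omega_k.
$$
The right-hand side exceeds $\beta$ if $\epsilon$ is small.
\end{IEEEproof}

\begin{theorem}\label{thm:error} {\sl Let $R<I(W)$ and $0<\alpha<1/2$. For all
sufficiently large $N=2^n$ there is a code as in Sect.~\ref{sect:codes} with rate
at least $R$ whose average block error probability under successive cancellation
decoding is at most $2^{-N^\alpha}$.}
\end{theorem}
\begin{IEEEproof}
Take $\beta\in(\alpha,1/2)$, and let $k(j)$ be the smallest $k$ such that
$M_k(W_N^{(j)})\le2^{-N^\beta}$. By Proposition~\ref{prop:rate}, Fatou's lemma,
and \eqref{eq:total}, the lower limit of the rates is at least $I(W)$.

Choose the frozen bits uniformly at random, so that $u_1^N$ is uniform. Distinct
symbols with the same first $k$ bits lie in different cosets of $\Gamma_k$.
Therefore, if the first decoding error occurs at position $j$, then for some
$v\notin\Gamma_{k(j)}$
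$$
W_N^{(j)}(y_1^N,u_1^{j-1}|u_j+v)\ge W_N^{(j)}(y_1^N,u_1^{j-1}|u_j).
$$
For fixed $j$ and $v$, the indicator of this event is at most the square root of
the ratio of the two sides, so its probability is at most $Z_v(W_N^{(j)})$. The
union bound gives an error probability of at most $qN2^{-N^\beta}$, which is
below $2^{-N^\alpha}$ for large $N$. Some fixed choice of the frozen bits does at
least as well as the average.
\end{IEEEproof}

\section{Ordered Channels}
Lemma~\ref{lemma:step} can be checked by hand on the ordered erasure channel of
\cite{par11}. This channel erases the first $K$ bits of the input, where $K$ is
random and independent of the input. In other words, it outputs a coset of
$\Gamma_K$. Put $z_i=P(K\ge i)$. Then $Z_v(W)=z_i$ for $v\in\cX_i$, and
$I(W)=r-\sum_iz_i$. The channels $W^-$ and $W^+$ are equivalent to channels of
the same kind, with $K$ replaced by the maximum and the minimum of two
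independent copies. Hence, for $v\in\cX_i$,
$$
Z_v(W^\pm)=z_i\mp z_i(1-z_i),\qquad\Delta(W)=\sum_{l=1}^rz_l(1-z_l).
$$
Here \eqref{eq:Z} holds even with $\Delta(W)$ on the right-hand side. Each
$Z_{v,n}$ is a martingale, and so $P(\Omega_k)=P(K=k)$.

The martingale property is special to this example. Let $q=4$, and let $W$ add to
its input a noise symbol uniform on $\{0,1\}$. Then $W^-$ is equivalent to the
additive channel with noise values $-1,0,1$ of probabilities $1/4,1/2,1/4$. For
$v=2$ we get $Z_v(W)=0$ and $Z_v(W^-)=1/2$. Thus no bound of the form
$Z_v(W^-)\le cZ_v(W)$ holds in general, while \eqref{eq:Z} holds for every
channel and every $v$.

\section{Conclusion}
Multilevel polarization follows from the convergence of the capacity martingale
together with the bound \eqref{eq:Z}, whose constant depends on neither alphabet.
The assumption $q=2^r$ is needed only to list the subgroups of $\cX$, and the
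$r+1$ extremal configurations correspond to the $r+1$ entries of this list.

\section*{Appendix}
{\em Proof of Lemma \ref{lemma:bits}:} Comparisons of this kind between
consecutive subgroups also appear in \cite{sah11,nas17}. For a binary-input DMC
$V$ with $Z(V)=\sum_y\sqrt{V(y|0)V(y|1)}$, Ar{\i}kan \cite[Prop.~1]{ari09} proved
that
$$
\log\frac2{1+Z(V)}\le I(V)\le\sqrt{1-Z(V)^2}.
$$
It therefore suffices to show that
\begin{equation}\label{eq:sandwich}
\bZ_i(W)\le Z(W\bit i)\le2^{i-1}\bZ_i(W).
\end{equation}
A value of $\xi_i^r$ specifies a coset $A$ of $\Gamma_{i-1}$. Flipping $\xi_i$
gives the coset $A'$, which equals $A+v$ for every $v\in\cX_i$ and also equals
$x+\cX_i$ for every $x\in A$. Writing $w(A,y)=\sum_{x\in A}w(x,y)$, we have
$$
Z(W\bit i)=\sum_{A,y}\sqrt{w(A,y)w(A',y)},
$$
where $A$ runs over all cosets of $\Gamma_{i-1}$. For every $v\in\cX_i$, the
Cauchy--Schwarz inequality and the subadditivity of the square root give
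\begin{multline*}
\sum_{x\in A}\sqrt{w(x,y)w(x+v,y)}\le\sqrt{w(A,y)w(A',y)}\\
\le\sum_{v'\in\cX_i}\sum_{x\in A}\sqrt{w(x,y)w(x+v',y)}.
\end{multline*}
Summing over $A$ and $y$ and averaging over $v$, we obtain \eqref{eq:sandwich}.
\hfill\IEEEQED

\end{document}
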